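\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Rea}{Re}

\title{Real morsifications of plane curve singularities\\ by a single formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that every reduced real plane curve singularity has a real morsification. Leviant and Shustin proved this under a condition on the non-real branches, and Portilla Cuadrado recently proved it in general. Both proofs go through blow-ups. We write the morsification down by one formula in the Puiseux roots and verify it by counting the zeros of a cosine. The proof has no blow-ups, no induction and no case distinction on the branches.
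\end{abstract}

\section{Introduction}

Let $f\in\R\{x,y\}$ define a reduced curve germ with a singular point at $0\in\C^2$. Its branches may be real, or may come in complex conjugate pairs. Let $B\subset\C^2$ be a sufficiently small closed ball centred at $0$ (a Milnor ball). A \emph{real morsification} of $f$ is a family $f_t(x,y)=F(x,y,t)$, with $F\in\R\{x,y,t\}$ and $f_0=f$, that has the following two properties.
\begin{enumerate}
\item[(a)] For small real $t>0$, all critical points of $f_t$ in $B$ are real and nondegenerate, and those on the zero level are exactly the saddles.
\item[(b)] For small complex $t$, the curve $C_t=\{f_t=0\}$ is smooth along $\partial B$ and transverse to it. For $t\neq0$ its singular points in $B$ are nodes, and their number does not depend on $t$.
\end{enumerate}
This is the definition of \cite{LS}, in the slightly stricter form of \cite{PC}, which explicitly excludes extrema on the zero level.

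\subsection*{Previous results}

A'Campo \cite{AC} and Gusein-Zade \cite{GZ} constructed real morsifications when all branches are real.

The main theorem of Leviant and Shustin \cite[Theorem~1]{LS} allows non-real branches under the following hypothesis. At each real point of the minimal resolution tree, the branches of the strict transform tangent to any given non-real line form the union of a Newton non-degenerate germ and a germ with smooth branches. Their proof combines an induction on blow-ups with patchworking of singular curves on toric surfaces. They conjectured that the hypothesis is unnecessary; see also \cite{FPST}.

Portilla Cuadrado \cite[Theorem~A]{PC} proved this conjecture in August 2026. His new tool is the \emph{trace map}, which replaces conjugate parametrizations $\gamma,\bar\gamma$ by the map $\gamma(u)+\bar\gamma(v)$ on the annulus $uv=t$. His proof blows up real infinitely near points and applies the trace map to each conjugate pair at its last common real point. It then controls the intersections of the resulting circles with each other, with the real branches and with the exceptional curves. The exceptional curves are contracted one by one, with translations at successively smaller scales. A further perturbation and an Euler characteristic comparison finish the argument.

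\subsection*{The result}

After a real rotation we may assume $f(0,y)\not\equiv0$. By Weierstrass preparation, $f=UP$, where $U\in\R\{x,y\}$ is a unit and $P\in\R\{x\}[y]$ is monic with $P(0,y)=y^m$. By the Newton--Puiseux theorem, for some $n\geq1$,
\begin{equation}\label{eq:roots}
P(u^n,y)=\prod_{j=1}^m\bigl(y-\eta_j(u)\bigr),\qquad \eta_j\in\C\{u\},\quad \eta_j(0)=0 .
\end{equation}
The $\eta_j$ are distinct because $f$ is reduced. A bar over a power series denotes conjugation of its coefficients.

\begin{theorem}
Every reduced real plane curve singularity has a real morsification. More precisely, for all but finitely many $c\in\R$, one is given by
\begin{equation}\label{eq:main}
f_t(x,y)=U(x,y)\prod_{j=1}^m
\Bigl(y-\eta_j(u)-\bar\eta_j(v)+ct\,\bigl(u\eta_j'(u)-v\bar\eta_j'(v)\bigr)^2\Bigr),
\end{equation}
where $u^n+v^n=x$ and $uv=t$.
\end{theorem}

The first sentence is the theorem of \cite{PC}, and it contains \cite[Theorem~1]{LS}. What is new is the closed formula, valid for all singularities, and its proof. The formula also gives the real curve a special shape, described in Section~\ref{sec:shape}.

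The substitution $\eta(u)+\bar\eta(v)$, $uv=t$, is Portilla Cuadrado's trace map. For a real branch it is Gusein-Zade's Chebyshev construction. Our main observation is that one can apply it to \emph{all roots of $P$ at once}, over one real coordinate $x$ and with the same $t$. Then all $m$ roots become real over a common interval, and any two of them differ by approximately a cosine, whatever their tangents and Puiseux exponents are. This makes the resolution unnecessary. The squared term in \eqref{eq:main} serves only to separate triple points.

Two further ideas are borrowed. Counting crossings by a leading trigonometric term appears in \cite{LS} for smooth conjugate branches. Comparing the number of nodes and regions with the Milnor number goes back to \cite{AC,GZ}. No result of \cite{AC,GZ,LS,PC} is used below.

\section{Standard facts}

Write $(g,h)_0$ for the intersection number at $0$. It is the sum of the orders of $g$ along the parametrized branches of $h=0$, counted with their multiplicities. Let $\mu=(\partial_xf,\partial_yf)_0$ be the Milnor number. Besides \eqref{eq:roots} and the parametrization of analytic curve germs, we need two classical facts; see \cite[Chapter~I]{GLS}.

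The first is \emph{conservation of the Milnor number}. Suppose that $0$ is the only critical point of $f$ in $B$, and let $f_t$ be a holomorphic deformation of $f$ near $B$. For small $t$, the function $f_t$ has exactly $\mu$ critical points in $B$, counted with multiplicity. Multiplicity one means that the point is nondegenerate.

The second is Teissier's formula \cite{T}. With $d_{jk}=\ord_u(\eta_j-\eta_k)\ge1$, it reads
\begin{equation}\label{eq:teissier}
\sum_{j<k}2d_{jk}=n(\mu+m-1).
\end{equation}
We recall the proof. Up to a unit, $\partial_yf(u^n,\eta_j(u))$ equals $\prod_{k\ne j}(\eta_j-\eta_k)$. So the left side of \eqref{eq:teissier} is $n\,(f,\partial_yf)_0$. Along a branch of $\partial_yf=0$ we have $df=\partial_xf\,dx$, hence $\ord f=\ord\partial_xf+\ord x$. Summing over these branches gives $(f,\partial_yf)_0=\mu+(x,\partial_yf)_0=\mu+m-1$.

\section{Proof of the theorem}

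\subsection*{Step 1. The formula defines a real analytic family}

For a root $\eta=\eta_j$ and a new variable $\eps$, put
\[
Y_j=Y[\eta]=\eta(u)+\bar\eta(v)-\eps\bigl(u\eta'(u)-v\bar\eta'(v)\bigr)^2 .
\]

\begin{lemma}\label{lem:family}
There is $Q(x,y,t,\eps)\in\R\{x,t\}[y,\eps]$ such that
\[
Q(u^n+v^n,\,y,\,uv,\,\eps)=\prod_{j=1}^m(y-Y_j)
\qquad\text{and}\qquad Q(x,y,0,0)=P(x,y).
\]
\end{lemma}

\begin{proof}
Let $\zeta^n=1$. By \eqref{eq:roots}, the set of roots is stable under $\eta(u)\mapsto\eta(\zeta u)$. It is stable under $\eta\mapsto\bar\eta$ because $P$ is real. The substitution $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$ turns $Y[\eta]$ into $Y[\eta(\zeta\,\cdot)]$. Exchanging $u$ and $v$ turns $Y[\eta]$ into $Y[\bar\eta]$, and so does conjugating the coefficients. Thus all three operations fix $\prod_j(y-Y_j)$.

Let $g\in\C\{u,v\}$ be a coefficient of this product, viewed as a polynomial in $y,\eps$. By the invariance, each homogeneous part $g_\nu$ of $g$ is a real linear combination of terms $(uv)^a(u^{nb}+v^{nb})$. By Newton's identities, $g_\nu=G_\nu(u^n+v^n,uv)$ for a real polynomial $G_\nu(x,t)$. Every $(x,t)\in\C^2$ has the form $(u^n+v^n,uv)$. If $(x,t)$ is small then so is $(u,v)$, since $u^n,v^n$ are the roots of $Z^2-xZ+t^n$. Hence $\sum_\nu G_\nu$ converges uniformly near $0\in\C^2$, and its sum lies in $\R\{x,t\}$. This gives $Q$. Setting $v=\eps=0$ gives $Q(u^n,y,0,0)=P(u^n,y)$.
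\end{proof}

Put $P_t(x,y)=Q(x,y,t,ct)$. Then \eqref{eq:main} says $f_t=UP_t$. This is a real analytic family with $f_0=f$.

\subsection*{Step 2. Two roots differ by approximately a cosine}

Substitute $u=re^{i\theta}$ and $v=re^{-i\theta}$, with $r$ and $\eps$ real. Then
\[
t=r^2,\qquad x=2r^n\cos n\theta,\qquad
Y_j=H_j+\eps\,(\partial_\theta H_j)^2,\quad\text{where } H_j=2\Rea\eta_j(re^{i\theta}).
\]
In particular, each $Y_j$ is a \emph{real} function of $\theta\in\R/2\pi\Z$.

\begin{lemma}\label{lem:cross}
For all but finitely many $c\in\R$, the following holds for $\eps=cr^2$ and all sufficiently small $r>0$.
\begin{enumerate}
\item[(i)] For $j\ne k$, the function $Y_j-Y_k$ has exactly $2d_{jk}$ zeros on $\R/2\pi\Z$, all simple.
\item[(ii)] There is no $\theta$ at which three of the $Y_j$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
At first we let $r$ and $\eps$ vary independently near $0$.

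(i) Write $\eta_j-\eta_k=au^d+\cdots$, with $d=d_{jk}$ and $a\neq0$. Then $H_j-H_k=r^dg(r,\theta)$, where $g$ is real analytic and $g(0,\theta)=2|a|\cos(d\theta+\arg a)$. Therefore
\[
Y_j-Y_k=r^d\bigl[\,g+\eps\,\partial_\theta g\cdot\partial_\theta(H_j+H_k)\,\bigr].
\]
At $r=\eps=0$ the bracket is $g(0,\theta)$, which has exactly $2d$ zeros, all simple. By the implicit function theorem and compactness of the circle, the same holds for all small $(r,\eps)$, and the zeros are real analytic functions of $(r,\eps)$. This proves (i). Call these functions the \emph{crossing angles} of $\{j,k\}$.

(ii) Let $j,k,l$ be distinct. Let $\alpha$ be a crossing angle of $\{j,k\}$ and $\beta$ one of $\{j,l\}$. There are finitely many such pairs $\alpha,\beta$, and for each we must arrange that $\alpha(r,cr^2)\neq\beta(r,cr^2)$.

We claim that $\alpha\not\equiv\beta$. Suppose otherwise, and fix a small $r>0$. Then for all small $\eps$ the functions $Y_j,Y_k,Y_l$ take a common value $w(\eps)$ at $\theta=\alpha(r,\eps)$. Differentiating in $\eps$ at $\eps=0$ gives
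\[
s_p^2+\partial_\eps\alpha(r,0)\,s_p=w'(0)\qquad(p=j,k,l),
\]
where $s_p$ is the value of $\partial_\theta H_p$ at $\theta=\alpha(r,0)$. The three slopes $s_p$ are distinct, because the zeros found above are simple. A quadratic equation cannot have three roots, so the claim follows.

If $\alpha(0,0)\ne\beta(0,0)$, any $c$ will do. Otherwise $\alpha-\beta$ is a nonzero convergent power series in $r,\eps$. Give $r$ weight $1$ and $\eps$ weight $2$. Let $L(r,\eps)$ be the part of $\alpha-\beta$ of lowest weight, say $e$. Then
\[
(\alpha-\beta)(r,cr^2)=L(1,c)\,r^e+O(r^{e+1}),
\]
and it suffices that $c$ is not a root of the nonzero polynomial $L(1,c)$.
\end{proof}

\subsection*{Step 3. Counting critical points: proof of (a)}

Fix $c$ as in Lemma~\ref{lem:cross}. Take the Milnor ball $B$ so small that $f_t$ is defined near $B$ for small $t$, that $U$ has no zero in $B$, and that $0$ is the only critical point of $f$ in $B$. Let $t=r^2$ with $r>0$ small, and let $I=[-2r^n,2r^n]$.

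Each $x\in I$ equals $2r^n\cos n\theta$ for some $\theta$. By Lemma~\ref{lem:family}, the roots of $P_t(x,\cdot)$ are then the real numbers $Y_j(\theta)$. Arrange them in increasing order:
\[
y_1(x)\le y_2(x)\le\dots\le y_m(x),\qquad x\in I .
\]
These functions are continuous and of size $O(r)$. So their graphs, and the regions between them, lie in the interior of $B$.

By Lemma~\ref{lem:cross}(ii) there are no triple roots over $I$. Call $(x,y)$ a \emph{contact} if $x\in I$ and $y$ is a double root of $P_t(x,\cdot)$. For each $\theta$ lying over $x$, the contacts over $x$ correspond bijectively to the pairs $j<k$ with $Y_j(\theta)=Y_k(\theta)$. Let $N$ be the number of contacts over the interior of $I$, and $E$ the total number over its two endpoints. There are $2n$ angles $\theta$ over each interior point and $n$ over each endpoint. So Lemma~\ref{lem:cross}(i) gives $2nN+nE=\sum_{j<k}2d_{jk}$, and by \eqref{eq:teissier},
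\begin{equation}\label{eq:count}
2N+E=\mu+m-1 .
\end{equation}

\emph{Saddles.} Over the interior of $I$, the angle $\theta$ is locally an analytic function of $x$ with nonzero derivative. Near an interior contact, $f_t$ is therefore a unit times $(y-Y_j)(y-Y_k)$, and the two graphs cross transversally by Lemma~\ref{lem:cross}(i). This gives $N$ saddles on the zero level.

\emph{Extrema.} For $1\le p<m$, let $z_p$ be the number of zeros of $y_{p+1}-y_p$ in $I$. Then $\sum_p z_p=N+E$. Two consecutive zeros $x'<x''$ determine a region
\[
\{(x,y)\in\R^2:\ x'<x<x'',\ \ y_p(x)<y<y_{p+1}(x)\}.
\]
The function $f_t$ vanishes on its boundary and nowhere inside, so it has a local extremum with nonzero value there. These regions are disjoint, and there are at least $\sum_p(z_p-1)=N+E-(m-1)$ of them.

By \eqref{eq:count}, we have found at least $2N+E-(m-1)=\mu$ distinct real critical points of $f_t$ in $B$. By conservation of the Milnor number there are no others, real or complex, and all are nondegenerate. This proves (a).

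\subsection*{Step 4. Complex values of $t$: proof of (b)}

Smoothness along $\partial B$ and transversality to $\partial B$ are open conditions, and they hold at $t=0$.

As $t\to0$, the critical points of $f_t$ in $B$ tend to $0$. So they lie on the germ $\Gamma=\{\partial_xF=\partial_yF=0\}\subset(\C^3,0)$. This germ is a curve, since it is given by two equations and meets the plane $t=0$ only at the origin. Parametrize each branch of $\Gamma$ injectively by $\tau$, so that $t=\tau^q$ for some $q\geq1$. Along the branch, the Hessian determinant of $f_t$ is holomorphic in $\tau$. It is nonzero for small $\tau>0$ by (a), hence for all small $\tau\ne0$. Also, $F$ vanishes on the branch either identically or only at $\tau=0$. So for small $t\neq0$ all singular points of $C_t$ in $B$ are nodes. Their number is the sum of the exponents $q$ over the branches on which $F\equiv0$. This proves (b), and the theorem. \qed

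\section{The shape of the curve, and examples}\label{sec:shape}

This section is not needed for the theorem. It describes the real curve $C_t\cap B\cap\R^2$, called the \emph{divide} of the morsification. Let $f$ have $b$ real branches and $b'$ pairs of conjugate branches, and let $\delta$ be its delta invariant.

\begin{proposition}
For small $t=r^2>0$, the divide of \eqref{eq:main} consists over $I$ of $m$ graphs. It has $N=\delta-b'$ nodes. It has exactly $E=m-b$ vertical tangencies. These occur at smooth points on the lines $x=\pm2r^n$, and near each of them the divide lies over $I$.
\end{proposition}

\begin{proof}
Let $\Delta_t(x)$ be the discriminant of $P_t$ in $y$. By \eqref{eq:teissier}, $\Delta_0$ has order $\mu+m-1$. So for small $t$, $\Delta_t$ has $\mu+m-1$ zeros in a fixed small disc $|x|\le x_0$. We may assume that this disc contains the projection of $B$. The identity
\[
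\Delta_t(2r^n\cos n\theta)=\prod_{j<k}(Y_j-Y_k)^2
\]
shows that each interior contact accounts for two of these zeros, and each endpoint contact for one. By \eqref{eq:count} there are no others.

An endpoint contact is not among the critical points listed in Step~3, so it is a smooth point of $C_t$. Its $y$-coordinate is a root of multiplicity exactly two, so the vertical line is simply tangent there. The real curve lies locally on one side of this line. That is the side of $I$, where all roots are real.

Hence, as $x$ leaves $I$, each endpoint contact removes two real roots, and the number of real roots does not change afterwards. Over $x=\pm x_0$ there are $2b$ real roots in total, as there are for $t=0$. So $2m-2E=2b$. Now \eqref{eq:count} gives $2N=\mu+b-1$. Milnor's formula $\mu=2\delta-b-2b'+1$ \cite[Theorem~10.5]{M} then gives $N=\delta-b'$.
\end{proof}

Divides of this shape are called \emph{scannable} in \cite{FPST}. If the $y$-axis is not tangent to the curve, then $m$ is the multiplicity of $f$. So every real singularity has a morsification whose divide is scannable, with as many strands as the multiplicity.

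\paragraph{Example 1.} If $m=2$, condition (ii) of Lemma~\ref{lem:cross} is empty and we may take $c=0$. Formula \eqref{eq:main} gives
\begin{align*}
y^2+x^2&\ \rightsquigarrow\ y^2+x^2-4t,\\
y^2-x^3&\ \rightsquigarrow\ y^2-(x-t)^2(x+2t),\\
y^2+x^4&\ \rightsquigarrow\ y^2+x^2(x^2-4t).
\end{align*}

\paragraph{Example 2.} For a union of real lines $y=a_jx$, with $n=1$, the formula gives the curves $y=a_jx+ct\,a_j^2(4t-x^2)$. With $c=0$ nothing moves. So the squared term is needed as soon as there are three lines.

\paragraph{Example 3.} The simplest singularity not covered by \cite{LS} is a pair of transverse conjugate branches with characteristic exponents $(4,6,7)$. Take $x=u^4$, $y=\pm iu^4+u^6+u^7$. Here $n=4$, $m=8$ and $\mu=63$. The divide is the closed curve
\[
x=2r^4\cos4\theta,\qquad y=H+cr^2(\partial_\theta H)^2,\qquad
H=2\bigl(-r^4\sin4\theta+r^6\cos6\theta+r^7\cos7\theta\bigr).
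\]
It has $31$ nodes and bounds $32$ regions.

\end{document}
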